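# Exact defect immunity and its limit in one-dimensional passive non-Hermitian lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much power a one-way lattice without gain can carry past on-site defects. The lattice with complex hopping rates of Du and Zhang reflects nothing, but a single defect already makes it absorb. We construct a lattice with $N$ sites per cell whose transmission at the working frequency is exactly one, for defects of any strength, provided one site of each cell is intact. With disorder of strength $W$ on all sites, its attenuation is of order $W^{2N}$ instead of $W^2$, and its loss is exponentially small in $N$ across a finite band. We then prove that the defect count and the exponent are optimal. Every periodic passive lattice of finite range with a single lossless channel has an integer $m\le N$ such that $m-1$ defects never lower the transmission, $m$ defects can, and the attenuation is asymptotic to an explicit constant times $W^{2m}$. A strip with bounded coordination and only on-site loss reaches $m=(N+1)/2$. As an application, a pulse can be stored and retrieved without gain, with efficiency approaching one in the presence of disorder.

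## I. INTRODUCTION

Guiding photons in one direction through an imperfect structure is a basic task in integrated optics and quantum networks. Chiral edge states accomplish it in two dimensions [1,2]. A Hermitian one-dimensional lattice cannot, because each forward wave has a backward partner [3].

Non-Hermitian lattices escape this restriction by damping the backward wave [4,5]. Longhi, Gatti and Della Valle used an imaginary gauge field to suppress backscattering [6]. Du and Zhang obtained reflectionless transport from complex hopping rates, together with a photon store whose efficiency is raised by gain [7]. Later work showed that directional amplification and spectral winding survive disorder [8,9]. These results protect a direction or an invariant, but they do not keep the transmitted power of a passive structure equal to the incident power.

Passive devices with unit one-way transmission are known at tuned parameters [10,11]. In a Chern strip with one lossy edge, a residual attenuation remains and is expected to fall with the width [12]. A few resonant impurities can seriously degrade chiral edge transport [13]. The usual $W^2$ attenuation can be pushed to higher order if the disorder is specially correlated [14]. To our knowledge, neither exact immunity to a prescribed number of arbitrarily placed defects nor a limit on such immunity has been established.

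In this paper, we determine the best immunity available with $N$ sites per cell. We give a lattice that transmits perfectly past any $N-1$ defects, and prove that no passive one-way lattice tolerates every set of $N$. The same integer fixes the attenuation caused by independent disorder. We also give a version with local couplings and apply the first lattice to photon storage.

## II. MODEL AND EQUATIONS

We consider a periodic lattice with $N$ sites per cell. A site $x=(n,j)$ belongs to cell $n=n_x$ and sublattice $j$. The amplitudes evolve in time $\tau$ according to

$$
i\frac{dc}{d\tau}=(H+V)c,\qquad H=H_0-\frac i2L^\dagger L. \tag{1}
$$

Here $H_0$ is Hermitian and $L$ maps site amplitudes to finitely many loss channels per cell. Both are periodic and of finite range. The potential $V$ is real and diagonal. It is nonzero on finitely many sites, which we call defects.

Equation (1) covers every periodic finite-range lattice without gain. Indeed, the matrix Fejér–Riesz theorem [15] writes any positive semidefinite matrix trigonometric polynomial, here $i[H(q)-H(q)^\dagger]$, as $L(q)^\dagger L(q)$ with $L$ a polynomial in $e^{iq}$.

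Frequencies are measured from the working frequency. We call the lattice *one-way* if the Bloch matrix $H(q)$ is invertible for all real $q$ except one value $q_0$, its kernel there is spanned by a unit vector $\psi_0$, and

$$v=\psi_0^\dagger H'(q_0)\psi_0>0 .$$

The imaginary part of $\psi_0^\dagger H(q_0)\psi_0=0$ gives $L(q_0)\psi_0=0$. Hence $H(q_0)^\dagger\psi_0=0$, and $v=\psi_0^\dagger H_0'(q_0)\psi_0$ is the group velocity of the lossless wave $\psi(n,j)=e^{iq_0n}\psi_{0,j}$.

The matrix $G(q)=-H(q)^{-1}$ has one real pole, with singular part $-\psi_0\psi_0^\dagger/[v(q-q_0)]$. Its Fourier transform, along a contour passing below the pole, is the retarded Green's function

$$
G(x,y)=-\frac iv\,\psi(x)\psi(y)^*\,\Theta(n_x-n_y)+O\!\left(e^{-\mu|n_x-n_y|}\right), \tag{2}
$$

with $\mu>0$ and $\Theta$ the unit step.

Let $\theta_n$ project onto the sites and loss channels of cells $n,n+1,\dots$. Define the flux

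$$
J_n[\Psi]=\langle\Psi,i[H_0,\theta_n]\Psi\rangle-\operatorname{Re}\langle[L,\theta_n]\Psi,L\Psi\rangle .
$$

It involves only amplitudes within a fixed distance of cell $n$, and $J_n[\psi]=v$. Expanding $2\operatorname{Im}\langle(\theta_n-\theta_{n+1})\Psi,H\Psi\rangle$ gives, for any $\Psi$,

$$
J_n-J_{n+1}=\|(L\Psi)_n\|^2+2\operatorname{Im}\Psi_n^\dagger(H\Psi)_n. \tag{3}
$$

A scattering state solves $\Psi=\psi+GV\Psi$. By Eq. (2), it tends to $\psi$ on the left and to $t\psi$ on the right, where $t=1-(i/v)\psi^\dagger V\Psi$. Since $H\Psi=-V\Psi$ and $V$ is real, the last term of Eq. (3) vanishes. Summing over $n$ gives

$$
1-|t|^2=\|L\Psi\|^2/v. \tag{4}
$$

Thus a one-way lattice never reflects, and all scattered power is absorbed.

The amplitude $t$ is defined for every $V$. On the defect sites, $\varphi=V\Psi$ must solve $Q\varphi=\psi$ with $Q=V^{-1}-G$. Summing Eq. (3) for the sequence $G\varphi$ yields

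$$2\operatorname{Im}\varphi^\dagger Q\varphi=|\psi^\dagger\varphi|^2/v+\|LG\varphi\|^2 .$$

A matrix with $\operatorname{Im}Q\ge0$ satisfies $\ker Q=\ker Q^\dagger\subset\ker\operatorname{Im}Q$, so this kernel is orthogonal to $\psi$. A solution therefore exists, and all solutions give the same $t$.

The lattice of Ref. [7] has $N=1$ and dispersion $2\kappa\cos q+2i\beta\cos(q+\phi)-i\gamma$. For $\gamma=2\beta>0$, $\kappa>0$ and $0<\phi<\pi$, it is one-way at frequency $2\kappa\cos\phi$, with $v=2\kappa\sin\phi$. Any second pole of $G$ in the variable $e^{iq}$ lies outside the unit circle, so $G(y,y)=-i/v$. A single defect $V_c$ then gives

$$
|t|^2=\frac1{1+V_c^2/v^2}. \tag{5}
$$

This is also the transmission of the Hermitian chain, as the imaginary gauge transformation of Ref. [6] suggests. For the values $V_c=2\kappa$ and $\phi=\pi/2$ used in Ref. [7], one defect absorbs half the power. That loss is invisible in normalized amplitudes.

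## III. DEFECT-IMMUNE UNIDIRECTIONAL PHOTON TRANSPORT

Fix a rate $g>0$ and consider the lattice

$$
\begin{aligned}
i\dot c_{n,j}&=V_{n,j}c_{n,j}-i\sqrt g\,y_{n,j},\\
y_{n,j}&=\sqrt g\sum_{k\ge j}c_{n,k}+\sqrt g\sum_{k<j}(-1)^{j-k}c_{n,k}-s_n,\\
s_n&=\sqrt g\sum_{k}(-1)^{N-k}c_{n-1,k},
\end{aligned} \tag{6}
$$

where $j,k=1,\dots,N$. Cell $n$ is driven only by cell $n-1$, through the signal $s_n$, so nothing travels backward.

This lattice has the passive form (1). With $u_j=\sqrt g$ and $w_j=(-1)^{N-j}\sqrt g$, there is one loss channel per cell,

$$\ell_n=(Lc)_n=u^Tc_n-w^Tc_{n-1}.$$

Within a cell, $H_0$ has elements $ig\operatorname{sgn}(j-k)$ for odd $j-k$ and zero otherwise. Between cells it has the block $\frac i2uw^T$ from $n-1$ to $n$, and its adjoint. This is the balance of coherent and dissipative coupling used in cascaded systems [10,16]. Every nonzero element of $H$ has modulus $g$. For $N=1$ we recover the lattice of Ref. [7] at $\phi=\pi/2$ and $\beta=\kappa=g/2$, up to a gauge transformation.

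For a stationary wave $e^{-i\omega\tau}$, write $s_{n+1}=t_ns_n$ and $\delta_{n,j}=\omega-V_{n,j}$. The transmission amplitude of a sample is $\prod_nt_n$.

**Theorem 1.** *For every real $\omega$ and every real $V$, the lattice (6) has the following properties.*

*(a) If $\delta_{n,j}=0$ for at least one site $j$ of cell $n$, then $|t_n|=1$, whatever the potentials on the other sites.*

*(b) If $|\delta_{n,j}|\le g$ for all $j$, then*

$$
0\le 1-|t_n|^2\le4\prod_{j=1}^N\left(\frac{|\delta_{n,j}|}{2g-|\delta_{n,j}|}\right)^2. \tag{7}
$$

*Proof.* The stationary equations of one cell have a matrix with imaginary part $(uu^T+ww^T)/2$ and a source proportional to $u$. The kernel argument of Sec. II shows that they are solvable and that $t_n$ is unique.

Drop the index $n$ and put $s=s_n$, $s'=s_{n+1}$. Extend the formula for $y_j$ to $j=0$ and $j=N+1$. Then

$$
y_0=y_1=\ell,\qquad y_N=s'-s,\qquad y_{N+1}=-s'-s,
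$$

$$
y_{j+1}-y_{j-1}=-2\sqrt g\,c_j\qquad(1\le j\le N). \tag{8}
$$

Put $F_j=\operatorname{Re}(y_j^*y_{j+1})$, so that $F_0=|\ell|^2$ and $F_N=|s|^2-|s'|^2$. Equations (6) and (8) give $d|c_j|^2/d\tau=F_j-F_{j-1}$, and hence

$$
\frac{d}{d\tau}\|c_n\|^2=|s_n|^2-|s_{n+1}|^2-|\ell_n|^2. \tag{9}
$$

In a stationary state all the $F_j$ are equal, and

$$
\delta_j(y_{j+1}-y_{j-1})=2ig\,y_j. \tag{10}
$$

If some $\delta_j=0$, then $y_j=0$. Thus $F_j=0$, so $F_N=0$ and $|s'|=|s|$. This proves (a).

For (b), suppose $|y_{j-1}|\le|y_j|$, which holds for $j=1$. Equation (10) gives $2g|y_j|\le|\delta_j|(|y_{j+1}|+|y_j|)$, or

$$
|y_j|\le\frac{|\delta_j|}{2g-|\delta_j|}\,|y_{j+1}|\le|y_{j+1}|.
$$

The induction therefore continues to $j=N$. Multiply these inequalities and use $|y_{N+1}|\le2|s|$ and $|y_1|^2=|s|^2-|s'|^2$. The result is Eq. (7). ∎

At $V=0$ and $\omega=0$, all of $y_1,\dots,y_N$ vanish. Equation (8) then forces $c_j=0$ for $j<N$, and $s'=s$. So the lattice is one-way, with $q_0=0$, $\psi_0=e_N$ and $v=u_Nw_N=g$. Neither the velocity nor any single hopping rate grows with $N$.

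Any $N-1$ defects leave an intact site in every cell, so they are transmitted perfectly at $\omega=0$. If each site is independently defective with probability $p$, a sample of $M$ cells is perfectly transmitting with probability at least $1-Mp^N$, for arbitrary defect strengths.

Part (b) covers pulses and disorder on all sites at once. Whenever $|\omega|+\max|V|\le g/2$, the loss per cell is at most $4\cdot9^{-N}$. This is below $10^{-7}$ for $N=8$, whereas the $N=1$ lattice loses up to one fifth of the power per cell.

The mechanism is visible in Eq. (10). With $y_j=i^j\tilde y_j$, it describes a Hermitian chain with site potentials $2g/\delta_j$. To reach the loss channel, light must tunnel through $N$ barriers, and an intact site is an infinite barrier.

The single cell has a known counterpart. Up to a gauge transformation, its Hamiltonian is $-ig\,i^{|j-k|}$, that of emitters spaced by a quarter wavelength along a waveguide [17]. One resonant emitter is a perfect mirror [18]. Equation (6) routes the reflection of this mirror into the next cell and its transmission into the reservoir.

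## IV. THE LIMIT OF DEFECT IMMUNITY

We now return to an arbitrary passive one-way lattice. Call a site $y$ *leaky* if $LGe_y\ne0$, where $e_y$ is a unit source at $y$. A *loss path* is a sequence of sites $y_1,\dots,y_k$ such that

$$
\psi(y_1)\ne0,\qquad G(y_{i+1},y_i)\ne0\ \ (i<k),\qquad y_k\text{ is leaky}.
$$

Let $m$ be the smallest number of sites in a loss path.

**Theorem 2.** *Every passive one-way lattice with $N$ sites per cell, of any finite hopping range, has the following properties.*

*(a) Loss paths exist, and $m\le N$.*

*(b) If the defect sites contain no loss path, then $|t|=1$ for all defect strengths. In particular, this holds for any $m-1$ defects.*

*(c) There are constants $W_0,C>0$, depending only on the lattice, such that any $V$ confined to $M$ consecutive cells with $|V|\le W\le W_0$ satisfies*

$$
\left|\ln|t|^2+\frac1v\|L(GV)^m\psi\|^2\right|\le CMW^{2m+1}. \tag{11}
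$$

*In particular, some set of $m$ defects gives $|t|<1$.*

*(d) Let $V_y=W\xi_y$ on all sites of these cells. Take the $\xi_y$ independent and identically distributed, with $|\xi_y|\le1$, mean zero and variance $\sigma^2>0$. Then*

$$
-\frac1M\,\mathbb E\ln|t|^2=\mathcal A\,(\sigma W)^{2m}\left[1+O(W)+O(1/M)\right], \tag{12}
$$

$$
\mathcal A=\frac1v\sum\|LGe_{y_m}\|^2\,|\psi(y_1)|^2\prod_{i=1}^{m-1}|G(y_{i+1},y_i)|^2 .
$$

*The sum runs over the loss paths with $m$ sites that start in cell $0$, and $0<\mathcal A<\infty$.*

*Proof of (a).* Let $S_0=\emptyset$, and let $S_1$ be the set of sublattices on which $\psi_0\neq0$. Form $S_{k+1}$ by adding to $S_k$ every $j'$ with $G_{j'j}(q)\not\equiv0$ for some $j\in S_k$. A sublattice $j$ is leaky exactly when $L(q)G(q)e_j\not\equiv0$. By translation invariance, $m$ is the first $k$ for which $S_k$ contains a leaky sublattice.

Suppose $S=S_N$ contains none. The sets $S_k$ grow strictly until they stop, so $S_{N+1}=S$. For $q\ne q_0$, the invertible matrix $G(q)$ then maps the coordinate subspace $\mathbb C^S$ onto itself. Two facts follow: $H(q)$ preserves $\mathbb C^S$, and $L(q)$ vanishes on it. By continuity both also hold at $q_0$.

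The restriction of $H(q)$ to $\mathbb C^S$ is therefore Hermitian, and its determinant is a real periodic function of $q$. It vanishes only at $q_0$. That zero is simple, because $\psi_0\in\mathbb C^S$ and $v\ne0$. But a real periodic function cannot change sign exactly once per period. This last step is the Nielsen–Ninomiya obstruction [3], applied to a subset of the sublattices.

*Proof of (b).* Let $X$ consist of the defects in the support of $\psi$, and all defects reachable from them by steps between defects with $G\ne0$. Solve the scattering problem with only the defects in $X$ present. The solution $\Psi$ vanishes at every other defect, so it also solves the full problem. No site of $X$ is leaky, hence $L\Psi=LGV\Psi=0$. Equation (4) gives $|t|=1$.

*Proof of (c).* The Born series does not converge uniformly in $M$, because $G$ does not decay downstream. We therefore normalize the wave separately at each cell. Fix $j_0\in S_1$, put $x_n=(n,j_0)$, and define

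$$
G_n(x,y)=G(x,y)-\frac{\psi(x)}{\psi(x_n)}\,G(x_n,y).
$$

The step terms of Eq. (2) cancel unless $n_y$ lies between $n$ and $n_x$. The other terms are $O(e^{-\mu|n_x-n_y|}+e^{-\mu|n-n_y|})$. Summing geometric series shows that $G_n$ is bounded, uniformly in $n$, in the norm

$$
\|\Phi\|_n=\sup_x e^{-\mu|n_x-n|/2}|\Phi(x)|.
$$

With $a_n=\Psi(x_n)/\psi(x_n)$, the scattering equation becomes $\Psi=a_n\psi+G_nV\Psi$. For $W_0$ small enough, independently of $M$,

$$
\Psi=a_n\Phi_n,\qquad\Phi_n=\sum_{k\ge0}(G_nV)^k\psi. \tag{13}
$$

Here $a_n\ne0$ because $\Psi\neq0$. If $D_n$ is the distance from cell $n$ to the sample, then $\|V\psi\|_n\le We^{-\mu D_n/2}$. Each term with $k\ge1$ thus has norm at most $(C'W)^ke^{-\mu D_n/2}$.

The operators $G_n$ and $G$ differ only by multiples of $\psi$, which is supported on $S_1$ and annihilated by $L$. By induction, $(G_nV)^k\psi$ is supported on $S_{k+1}$ and agrees with $(GV)^k\psi$ on $S_{k+1}\setminus S_k$. Since $LG$ annihilates sources on $S_{m-1}$, the terms with $k<m$ do not contribute to $L\Phi_n$. The term with $k=m$ contributes

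$$
P=L(GV)^m\psi=\sum LGe_{y_m}\,V_{y_m}G(y_m,y_{m-1})\cdots V_{y_1}\psi(y_1), \tag{14}
$$

where the sum is over loss paths with $m$ sites. Consequently

$$
(L\Phi_n)_n=P_n+O(W^{m+1}e^{-\mu D_n/2}),\qquad P_n=O(W^me^{-\mu D_n/2}).
$$

The flux is local, so $J_n[\Psi]=|a_n|^2[v+O(W)]>0$. Equation (3) now gives

$$
\frac{J_{n+1}}{J_n}=1-\frac{\|(L\Phi_n)_n\|^2}{v+O(W)} .
$$

Take logarithms and sum over all $n$. The flux runs from $v$ on the left to $v|t|^2$ on the right, and $\sum_ne^{-\mu D_n}=O(M)$. This proves Eq. (11).

A loss path with $m$ sites has $y_k\in S_k\setminus S_{k-1}$ for each $k$, since otherwise a shorter one would exist. Put $V=W$ on one such path and zero elsewhere. Exactly one term of Eq. (14) survives, so $|t|<1$ for small $W>0$.

*Proof of (d).* Each term of Eq. (14) contains one variable from each of the disjoint layers $S_k\setminus S_{k-1}$. Different paths therefore give different products of independent centered variables, and all cross terms in $\mathbb E\|P\|^2$ vanish.

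The step term of Eq. (2) connects only $S_1$ to $S_1$, so $G$ decays exponentially between different layers. Also $LGe_y$ decays exponentially, because $L\psi=0$. Thus $\mathcal A$ is finite, and it is positive because a loss path with $m$ sites exists. Paths that leave the sample give a bounded correction, so

$$\mathbb E\|P\|^2=(\sigma W)^{2m}[Mv\mathcal A+O(1)].$$

Inserting this into Eq. (11) proves Eq. (12). ∎

Every single-band one-way lattice thus has $m=1$, however its hopping rates are chosen. For the lattice of Ref. [7], Eq. (5) gives $\mathcal A=1/v^2$.

For the lattice (6), Theorem 1(a) and Theorem 2(a,c) give $m=N$. To leading order Eq. (10) reads $y_j=\delta_jy_{j+1}/(2ig)$, so Eq. (7) becomes an equality at weak disorder. The attenuation per cell is then $4(\sigma W/2g)^{2N}$. Both the number of tolerated defects and the exponent $2N$ are the largest possible.

## V. DEFECT IMMUNITY WITH LOCAL COUPLINGS

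The optimal lattice couples all sites of a cell and needs collective loss channels. Half of its exponent can be kept without either requirement.

Take a strip with rows $B_1,A_1,B_2,\dots,A_{d-1},B_d$, where $d\ge2$ and $N=2d-1$. Its Bloch matrix has the blocks

$$
\begin{aligned}
H_{AA}&=g\sin q\;\mathbb 1,\qquad H_{BB}=-g\sin q\;\Delta-2ig\,e_de_d^T,\\
(H_{AB}z)_j&=g(1+\cos q)z_j+g(1-\cos q)z_{j+1},\qquad H_{BA}=H_{AB}^T .
\end{aligned} \tag{15}
$$

The matrix $\Delta$ is defined by $z^\dagger\Delta z=\sum_{j<d}|z_j-z_{j+1}|^2$. All hoppings are Hermitian, have modulus at most $g$, and join equal or adjacent cells. Each site has at most twelve neighbors. The only loss is on-site, in the last row.

**Theorem 3.** *The strip (15) is one-way with $v=g$ and $m=d=(N+1)/2$. If each site is independently defective with probability $p\le1/30$, a sample of $M$ cells has $|t|=1$, for all defect strengths, with probability at least $1-M(15p)^d$.*

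*Proof.* We use the identity

$$
\begin{aligned}
|(1+\cos q)z+(1-\cos q)z'|^2={}&2(1+\cos q)|z|^2+2(1-\cos q)|z'|^2\\
&-\sin^2q\,|z-z'|^2 .
\end{aligned}
$$

It shows that $\Delta$ cancels when the $A$ rows are eliminated. The Schur complement is diagonal:

$$
\Sigma=H_{BB}-\frac{H_{BA}H_{AB}}{g\sin q}
=-g\operatorname{diag}\!\left(2\cot\frac q2,\ \frac4{\sin q},\dots,\frac4{\sin q},\ 2\tan\frac q2+2i\right).
$$

Hence $\det H=(g\sin q)^{d-1}\det\Sigma$ is a nonzero constant times $1+e^{-iq}$. Its only zero is the simple one at $q_0=\pi$. There the kernel is the row $B_1$, and $v=-g\cos\pi=g$.

Block inversion gives

$$
G_{BB}=-\Sigma^{-1},\qquad G_{AB}=G_{BA}^T=-\frac{H_{AB}G_{BB}}{g\sin q},
$$

$$
G_{AA}=-\frac{\mathbb 1}{g\sin q}+\frac{H_{AB}G_{BB}H_{BA}}{g^2\sin^2q}.
$$

Apart from links within a row, $G$ connects exactly the pairs $(A_j,B_j)$, $(A_j,B_{j+1})$ and $(A_j,A_{j+1})$. The leaky rows are $B_d$ and $A_{d-1}$. Every loss path must therefore visit $B_1,A_1,\dots,A_{d-1}$, and a path through just these rows exists. Thus $m=d$.

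The only pole of $G$ at finite complex $q$ is at $q=\pi$ modulo $2\pi$, and its residue lies in the $B_1B_1$ entry. By the formulas above, every other entry grows at most like $e^{|\operatorname{Im}q|}$. These entries are therefore trigonometric polynomials of degree at most one, and they join only equal or adjacent cells.

Given a loss path among the defects, remove its loops and start it at its last site in $B_1$. It still has $k\ge d$ distinct sites. Each step has at most 15 choices, namely five rows and three cells. The probability that such a path exists is at most

$$M\sum_{k\ge d}15^{k-1}p^k\le M(15p)^d .$$

Theorem 2(b) completes the proof. ∎

Physically, defects cause no loss at all until they form a connected bridge across the strip. By Eq. (12), weak disorder on all sites gives an attenuation of order $W^{N+1}$.

The geometry is that of a Chern strip with one lossy edge [12]. The added feature is that the bulk Bloch matrix has the constant determinant $-4g^2$, so its Green's function has finite range. Topologically nontrivial Hermitian matrices with a finite-range inverse go back to Gel'fand and Mishchenko [19].

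## VI. PHOTON STORAGE AND REVERSAL

The lattice (6) also removes the need for gain in storage. We use the familiar recirculating loop [20], built from $M$ cells with arbitrary disorder $|V|\le W$. It is operated in three stages:

1. For $\tau<\tau_1$, the first cell receives the pulse, $s_1=f(\tau)$.
2. For $\tau_1<\tau<\tau_2$, the last cell feeds the first, $s_1=s_{M+1}$.
3. For $\tau>\tau_2$, we set $s_1=0$ and collect $s_{M+1}$.

Sending the output into a mirror image of the input lattice reverses the direction of the retrieved pulse.

**Theorem 4.** *Let $f$ have unit energy and a smooth spectrum supported in $[-\Omega,\Omega]$, and put $\epsilon=(W+\Omega)/g$. There is an absolute constant $b>0$ with the following property. If $k\ge2$ is an integer with $k\epsilon\le b$, choose $\tau_1=M/2g$ and $\tau_2=(k-\frac12)M/g$. Then, for every $r>0$, the retrieved energy obeys*

$$
\eta\ge1-4kM\epsilon^{2N}-C_r\sqrt N\,M^{-r}, \tag{16}
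$$

*where $C_r$ depends only on $r,k,f$ and $g$.*

*Proof.* By Eq. (10), the ratios $\rho_j=y_j/y_{j+1}$ satisfy

$$
\rho_0=1,\qquad\rho_j=\frac{\delta_j}{2ig+\delta_j\rho_{j-1}},\qquad t_n=\frac{1-\rho_N}{1+\rho_N}.
$$

Take $b\le1/8$. For complex $|\omega|\le g/4$, induction gives $|\rho_j|\le1/3$ for $j\ge1$. So $\ln t_n$ is analytic there and equals $i\delta_N/g+O(|\delta_N|^2/g^2)$, uniformly in $N$ and $V$. Let $T=\prod_nt_n$. On $[-\Omega,\Omega]$, Cauchy's estimates give

$$\partial_\omega\ln T=(iM/g)[1+O(\epsilon)],$$

and each higher derivative is $O(M)$.

Let $f_j$ be the pulse with spectrum $T^j\hat f$, for $0\le j\le k$. Its Fourier integral has exponent $j\ln T-i\omega\tau$, whose real part is nonpositive. Suppose $|\tau-jM/g|\ge M/2g$. For small $b$, the derivative of the exponent has modulus at least $|\tau-jM/g|/2$. Repeated integration by parts gives

$$
|f_j(\tau)|\le C_h|\tau-jM/g|^{-h}\quad\text{for every }h. \tag{17}
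$$

Compare the switched system with the open chain driven by $f_0+\dots+f_{k-1}$, whose output is $f_1+\dots+f_k$. Their difference $\tilde c$ obeys the switched equations with the input

$$
e=\chi_1f_0+\chi_2\sum_{j=1}^kf_j-\sum_{j=0}^{k-1}f_j ,
$$

where $\chi_1$ and $\chi_2$ are the indicator functions of the first two stages. After cancellation, $e$ contains only tails covered by Eq. (17). Its $L^1$ and $L^2$ norms are therefore $O(M^{-r})$.

By Eq. (9), the undriven evolution is a contraction in every stage. Duhamel's formula then gives $\|\tilde c(\tau_2)\|\le\sqrt{Ng}\,\|e\|_1$. By Eq. (9) again, the energy emitted by $\tilde c$ after $\tau_2$ is at most $\|\tilde c(\tau_2)\|^2+\|e\|_2^2$.

The output of the open chain after $\tau_2$ equals $f_k$ up to further tails. The retrieved pulse thus differs from $f_k$ by $O(\sqrt N M^{-r})$ in $L^2$. Finally, Eq. (7) and Parseval's identity give $\|f_k\|_2^2\ge1-4kM\epsilon^{2N}$. ∎

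The delay is approximately $kM/g$ and is selected by the release time. Taking $N$ to be a sufficiently large multiple of $\ln M$ makes $1-\eta$ smaller than any prescribed power of $1/M$. The switching times require no knowledge of the disorder. The retrieved pulse carries the spectral phase of $T^k$, so its shape need not be preserved.

## VII. CONCLUSIONS

In summary, the defect immunity of a passive one-way lattice is governed by one integer $m$, the length of its shortest loss path. The lattice transmits perfectly past any $m-1$ defects, and weak disorder attenuates it at order $W^{2m}$. Single-band lattices have $m=1$. With $N$ sites per cell, $m$ is at most $N$, and the lattice (6) attains this bound. A strip with local Hermitian hopping and one lossy row attains $(N+1)/2$. The optimal lattice also supports photon storage without gain.

These results concern real on-site defects, as in Ref. [7]. Errors in the couplings and intrinsic absorption are not protected against. Exact immunity holds at the working frequency, and Eq. (7) bounds the loss around it. We have not determined the largest $m/N$ attainable with bounded coordination.
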